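\documentclass[12pt]{amsart}
\usepackage[matrix,arrow]{xy}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\tel}{tel}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\spf}{sp}
\newcommand{\mN}{{\mathbb N}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Wc}{{\mathcal W}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\sm}{\wedge}
\newcommand{\sml}{\wedge_{\Lc}}
\newcommand{\iso}{\cong}
\newcommand{\xra}{\xrightarrow}
\newcommand{\td}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
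\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rk}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}

\begin{document}

\title[Ultra-commutativity and the universal compact Lie group]
{Ultra-commutative ring spectra, $S$-modules,\\ and the universal compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwede proved that spaces with an action of the linear isometries monoid $\mathcal L$
model unstable global homotopy theory. We extend this theorem to spectra and to algebras
over arbitrary topological operads.

The $\mathcal L$-spectra and the $S$-modules of Elmendorf, Kriz, Mandell and May carry
global model structures that are Quillen equivalent to global orthogonal spectra.
Classical $E_\infty$ ring spectra and commutative $S$-algebras are then models for
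ultra-commutative ring spectra. Unstably, algebras over the linear isometries operad and
commutative monoids in $\ast$-modules are models for ultra-commutative monoids; this answers
questions of Schwede and B\"ohme. All of these equivalences hold $\Gamma$-globally, for every
topological group $\Gamma$, which answers a question of Lenz and Schr\"oter.
\end{abstract}

\maketitle

\section*{Introduction}

This article shows that the $S$-modules of \cite{EKMM} are a model for global stable
homotopy theory, and that the $E_\infty$ ring spectra of \cite{MQR} are a model for
ultra-commutative ring spectra. These classical objects are not modified in any way; only
the notion of weak equivalence changes. The same proof settles the unstable version of the
problem.

We begin with the background. Let $\Lc=\bL(\mR^\infty,\mR^\infty)$ be the monoid of linear
isometric self-embeddings of $\mR^\infty$. A compact Lie subgroup $G$ of $\Lc$ is
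{\em universal} if it turns $\mR^\infty$ into a complete $G$-universe. In \cite{S}, Schwede
tests morphisms of $\Lc$-spaces on the fixed points of all universal subgroups. He constructs
a global model structure with these weak equivalences, and proves that it is Quillen
equivalent to orbispaces and to orthogonal spaces \cite[Thms.\,1.20, 2.5, 3.9]{S}. The
comparison with orthogonal spaces refines a non-equivariant theorem of Lind \cite{Lind}.
B\"ohme \cite{Boehme} extended it to $\ast$-modules and to associative monoids.

Whether commutative monoids can be included is asked in \cite[Rk.\,1.23]{S} and in the
introduction of \cite{Boehme}. Lenz and Schr\"oter \cite{LS}, building on \cite{Lenz},
solved a simplicial analog in which only finite groups are tested. They list the commutative
case for $\Lc$-spaces as open, together with its $\Gamma$-global version for an additional
group~$\Gamma$.

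There is an equally natural stable question. An $\Lc$-spectrum is a spectrum in the sense of
\cite{LMS} with an action of $\Lc$. Restricting the action to a universal subgroup $G$
produces a genuine $G$-spectrum; this is the change of universe of Elmendorf and May
\cite{EM}. So we can call a morphism a {\em global equivalence} if it induces isomorphisms on
$\pi_*^G$ for all universal subgroups $G$. Mandell and May \cite{MM} compare $S$-modules with
orthogonal spectra for one group at a time. We are not aware of an earlier global comparison.

Our main result, Theorem \ref{thm:main}, answers these questions together. Let $\Gamma$ be a
topological group and $\Oc$ an operad of $\Gamma$-spaces; there is no cofibrancy or freeness
hypothesis. We obtain Quillen equivalences
\[ \xymatrix@C=13mm{
{\begin{array}{c}\Oc\text{-algebras in}\\ \text{orthogonal spectra}\end{array}}
\ar@<.4ex>[r]^-{\mN} &
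{\begin{array}{c}\Oc\text{-algebras in}\\ S\text{-modules}\end{array}}
\ar@<.4ex>[l]^-{\mN^\sharp}\ar@<-.4ex>[r]_-{(-)^\sharp} &
{\begin{array}{c}\Oc\text{-algebras in}\\ \Lc\text{-spectra}\end{array}}
\ar@<-.4ex>[l]_-{S\sml -} } \]
in which all objects carry $\Gamma$-actions and the weak equivalences are the $\Gamma$-global
equivalences. The same holds for orthogonal spaces, $\ast$-modules and $\Lc$-spaces. For the
trivial group and the commutative operad, the left hand category is that of ultra-commutative
ring spectra, respectively ultra-commutative monoids, from \cite{GHT}. The unstable case for
the trivial group and the trivial operad recovers the comparison theorems of Schwede and
B\"ohme.

The proof does not analyze the homotopy types of symmetric powers. Its main tool is the functor
$F\Wc=\bigoplus_{k\geq1}\Wc^{\otimes k}\otimes\mR^\infty$. It is lax symmetric monoidal for
direct sum, and it turns every non-zero faithful representation of every compact Lie group into
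a complete universe. Restriction along $F$ provides both a multiplicative fibrant replacement
and a multiplicative functor to orthogonal spectra that preserves all global equivalences.
Symmetric algebras play a related role in the construction of global $K$-theory in
\cite[Ch.\,6]{GHT}.

Section \ref{sec:model} constructs the global model structure on $\Oc$-algebras in
$\Lc$-spectra (Theorem \ref{thm:L model}), by Quillen's path object argument \cite[II.4]{Q}.
Section \ref{sec:S} transports it to $S$-modules (Theorem \ref{thm:S model}), in the manner of
\cite{EKMM} and \cite{Boehme}. It also proves the monoidal model category axioms when $\Gamma$
is a compact Lie group. Section \ref{sec:orthogonal} contains the comparison with orthogonal
spectra. The model structures on the orthogonal side are known in several cases, notably for
commutative monoids \cite{GHT}, and for all operads in orthogonal spaces by Barrero
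\cite{Barrero}. We construct them in the generality we need by adapting a fibrant replacement
of Kro \cite{Kro}; see \cite{WY} for its use with a fixed group. Two point-set arguments are
deferred to Appendix \ref{app}. We do not address left properness, nor operads whose terms are
themselves orthogonal spaces or spectra.

\section{Global model structures for \texorpdfstring{$\Lc$}{L}-spectra}\label{sec:model}

In this section we describe $\Lc$-spectra as functors, define global equivalences, and
establish the global model structure for algebras.

Spaces are compactly generated and weak Hausdorff. Inner product spaces and the spaces
$\bL(\Wc,\Wc')$ of linear isometric embeddings are topologized as in \cite[App.\,A]{S}, and
$W-V$ is the orthogonal complement of $V$ in $W$. An {\em h-cofibration} is a morphism with the
homotopy extension property. We write $\emptyset$ and $\ast$ for initial and terminal objects.

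We treat the stable and the unstable case simultaneously, using stable notation. To read the
{\em unstable case}, use unbased spaces, and replace $\sm$ by $\times$, $\vee$ by $\amalg$ and
$K_+$ by $K$. Replace every sphere $S^V$ by a point and every Thom space by its base. Then
$\Omega^V$ is the identity, orthogonal spectra become orthogonal spaces, and $\Lc$-spectra
become $\Lc$-spaces. The sphere spectrum $S$ becomes the one-point $\Lc$-space, $\sml$ becomes
the operadic product $\boxtimes_\Lc$, and $S$-modules become $\ast$-modules.

\begin{construction}[$\bP$-spaces]\label{con:P}
A {\em pair} $(V,\Wc)$ consists of an inner product space $\Wc$, either zero or of countably
infinite dimension, and a finite-dimensional subspace $V$. Pairs are the objects of a based
topological category $\bP$. The space of morphisms from $(V,\Wc)$ to $(V',\Wc')$ is the Thom
space of the vector bundle over
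\[ \{\varphi\in\bL(\Wc,\Wc')\ :\ \varphi(V)\subseteq V'\} \]
with fiber $V'-\varphi(V)$. Composition is
$(\psi,v'')\circ(\varphi,v')=(\psi\varphi,\psi(v')+v'')$. Direct sum makes $\bP$ symmetric
monoidal with unit $(0,0)$.

A {\em $\bP$-space} $Y$ is a continuous based functor from $\bP$ to based spaces. For
$V\subseteq W\subseteq\Wc$ it has an adjoint structure map
\[ Y(V,\Wc)\ \longrightarrow\ \Omega^{W-V}Y(W,\Wc)\ . \]
We call $Y$ {\em closed} if these maps are closed embeddings, and {\em strict} if they are
homeomorphisms. So $Y(-,\Wc)$ is a prespectrum in the sense of \cite{LMS}, and a spectrum when
$Y$ is strict.
\end{construction}

The following three facts restate the standard descriptions of twisted half-smash products,
the operadic smash product and spectrification; see \cite[I.2, VI.2, VII.2]{LMS} and
\cite[I.4, I.5, App.\,A]{EKMM}. Their unstable versions are elementary.
\begin{enumerate}[(1)]
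\item An action of $\Lc$ on a spectrum indexed on $\mR^\infty$ is the same as functoriality
for the morphisms of $\bP$ between the pairs $(V,\mR^\infty)$. Every pair with $\Wc\neq0$ is
isomorphic to one of these. We therefore identify $\Lc$-spectra with strict functors on the
pairs with $\Wc\ne0$. Evaluation at $(V,\Wc)$ is represented by
$C(V,\Wc)=\bL(\Wc,\mR^\infty)\ltimes\Sigma^\infty_VS^0$.
\item Morphisms $X\sml X'\to X''$ correspond to natural families of maps
\[ X(V,\Wc)\sm X'(V',\Wc')\ \longrightarrow\ X''(V\oplus V',\Wc\oplus\Wc')\ . \]
In particular $C(V,\Wc)\sml C(V',\Wc')\iso C(V\oplus V',\Wc\oplus\Wc')$. The unit morphism
$\lambda:S\sml X\to X$ sends $e\sm x$ to $i_*(x)$. Here $e\in S(0,\Uc)$ is the canonical point
and $i:\Wc\to\Uc\oplus\Wc$ is the inclusion.
\item The inclusion of strict $\bP$-spaces into all $\bP$-spaces has a continuous left adjoint
$\spf$, given by spectrification for each $\Wc$. If $Y$ is closed, then
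$(\spf Y)(V,\Wc)=\colim_{W\subset\Wc}\Omega^{W-V}Y(W,\Wc)$.
\end{enumerate}

A strict $\bP$-space thus consists of a based space $K$, its value at $(0,0)$, an
$\Lc$-spectrum $X$, and a morphism $\Sigma^\infty K\to X$. We denote it by $(K,X)$. The purpose
of the extra space is to supply the unit that $\sml$ lacks, much as in \cite[XIII]{EKMM}.

Indeed, $\bP$-spaces are closed symmetric monoidal under Day convolution. The internal function
object from $Y$ to $Z$ takes a pair $Q$ to the space of morphisms $Y\to Z(Q\oplus-)$, so it is
strict whenever $Z$ is. By Day's reflection theorem \cite{Day}, strict $\bP$-spaces are closed
symmetric monoidal, and $\spf$ is strong symmetric monoidal. The unit is $(S^0,S)$. Sorting the
components of a bimorphism according to which arguments are $(0,0)$, and using (2), gives
$(K,X)\sm(K',X')=(K\sm K',P)$ for the pushout
\begin{equation}\label{eq:product}
\vcenter{\xymatrix@C=14mm{
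(\Sigma^\infty K\sml X')\vee(X\sml\Sigma^\infty K')\ar[r]^-{\lambda\vee\lambda}\ar[d] &
(K\sm X')\vee(X\sm K')\ar[d]\\
X\sml X'\ar[r] & P }}
\end{equation}

\medskip

We now fix a topological group $\Gamma$ and an operad $\Oc$ of $\Gamma$-spaces. {\em From here
on, all $\bP$-spaces, $\Lc$-spectra, $S$-modules and orthogonal spectra carry a continuous
$\Gamma$-action.} Morphisms are equivariant, and smash products have the diagonal action.

An {\em $\Oc$-algebra in $\Lc$-spectra} is an algebra over the monad
\[ TX\ =\ {\bigvee}_{n\geq0}\ \Oc(n)_+\sm_{\Sigma_n}X^{\sml n}\ ,\qquad X^{\sml0}=S\ , \]
whose multiplication is given by operad composition and $\lambda$. For the commutative operad
these are the commutative monoids for $\sml$. They are the $E_\infty$ ring spectra
\cite[II.4]{EKMM}, and unstably the algebras over the linear isometries operad
\cite[Prop.\,4.7]{BCS}.

\begin{prop}\label{prop:algebras}
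The functor $(K,X)\mapsto X$ identifies $\Oc$-algebras in $\Lc$-spectra with those
$\Oc$-algebras $(K,X)$ in strict $\bP$-spaces for which $K$ is the initial algebra $\Oc(0)_+$.
The inclusion of this full subcategory has a right adjoint that does not change $X$.
\end{prop}
\begin{proof}
Evaluation at $(0,0)$ is strong symmetric monoidal, with right adjoint $K\mapsto(K,\ast)$. The
desired right adjoint sends an algebra $(K,X)$ to the pullback of
$(K,X)\to(K,\ast)\leftarrow(\Oc(0)_+,\ast)$. In particular, the subcategory is closed under
colimits. By \eqref{eq:product}, the free algebra on $(\emptyset,X)$ is $(\Oc(0)_+,TX)$. So the
forgetful functor from the subcategory to $\Lc$-spectra has a left adjoint, with associated
monad $T$. It reflects isomorphisms and preserves reflexive coequalizers, so it is monadic.
\end{proof}

\begin{defn}
A {\em test} $\tau=(G,\alpha,V,\Wc)$ consists of a compact Lie group $G$, a continuous
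homomorphism $\alpha:G\to\Gamma$, a faithful orthogonal $G$-representation $\Wc$ of countably
infinite dimension, and a finite-dimensional subrepresentation $V$. It is {\em complete} if
$\Wc$ is a complete $G$-universe. For a $\bP$-space $Y$, the group $G$ acts diagonally on
$Y(V,\Wc)$, through the pair and through $\alpha$. We set
\[ Y^\tau=Y(V,\Wc)^G\qquad\text{and}\qquad
Y\td{\tau}=\tel_n\big(\Omega^{W_n-V}Y(W_n,\Wc)\big)^G\ , \]
where $V=W_0\subseteq W_1\subseteq\dots$ is an exhausting sequence of finite-dimensional
subrepresentations of $\Wc$. A morphism $f$ is a {\em global equivalence} if $f\td{\tau}$ is a
weak equivalence for every complete test $\tau$.
\end{defn}

By cofinality, the choice of sequence is irrelevant. So is the value at $(0,0)$. If $Y$ is
strict, then $Y\td{\tau}\simeq Y^\tau$. For $\Lc$-spaces and trivial $\Gamma$ we thus recover
the global equivalences of \cite{S}. For $\Lc$-spectra we recover those of the introduction,
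because a morphism of $G$-spectra induces isomorphisms on $\pi_*^H$ for all closed subgroups
$H$ if and only if it is a spacewise $G$-weak equivalence \cite[I.7.12]{LMS}.

Weak homotopy equivalences satisfy the 2-out-of-6 property, hence so do global equivalences: if
$gf$ and $hg$ are global equivalences, then so are $f$, $g$ and $h$.

\begin{prop}\label{prop:basics}
\begin{enumerate}[\em (i)]
\item Let $X$ be an $\Lc$-spectrum, $(G,\alpha,V,\Wc)$ a complete test, and
$\varphi:\Wc\to\Wc'$ a $G$-equivariant linear isometric embedding into a complete $G$-universe.
Then $\varphi_*:X(V,\Wc)\to X(\varphi V,\Wc')$ is a $G$-homotopy equivalence.
\item For every closed $\bP$-space $Y$, the morphism $Y\to\spf Y$ is a global equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The complements $\Wc-V$ and $\Wc'-\varphi V$ are complete universes. So there is an
equivariant isometry $\psi:\Wc'\iso\Wc$ that inverts $\varphi$ on $V$. The space of equivariant
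linear isometric self-embeddings of a complete universe is contractible \cite[II.1.5]{LMS}.
Hence $\psi\varphi$ and $\varphi\psi$ are connected to the identities through equivariant
embeddings that fix $V$, respectively $\varphi V$. These paths induce the required homotopies.

(ii) By (3), $(\spf Y)^\tau$ is the colimit of the sequence of closed embeddings whose
telescope is $Y\td{\tau}$.
\end{proof}

\begin{construction}\label{con:F}
For an inner product space $\Wc$ we set
\[ F\Wc\ =\ {\bigoplus}_{k\geq1}\ \Wc^{\otimes k}\otimes\mR^\infty\ . \]
We regard $\Wc$ as a subspace of the summand $k=1$, via $w\mapsto w\otimes(1,0,0,\dots)$. The
functor $F$ is continuous on spaces of linear isometric embeddings. Indeed, this can be checked
on compact families, and these carry finite-dimensional subspaces into finite-dimensional
subspaces.

Because the summand $k=0$ is omitted, $F0=0$, and $F\Wc$ and $F\Wc'$ are orthogonal inside
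$F(\Wc\oplus\Wc')$. The embeddings
\[ F\Wc\oplus F\Wc'\ \longrightarrow\ F(\Wc\oplus\Wc') \]
make $F$ lax symmetric monoidal, and the inclusion $\Wc\to F\Wc$ is a monoidal transformation.
So $(V,\Wc)\mapsto(V,F\Wc)$ is a lax symmetric monoidal endofunctor of $\bP$. Restriction along
it is a continuous lax symmetric monoidal endofunctor $R$ of strict $\bP$-spaces,
\[ (RX)(V,\Wc)\ =\ X(V,F\Wc)\ , \]
with a monoidal transformation $\rho:\Id\to R$. The value at $(0,0)$ is unchanged. By
Proposition \ref{prop:algebras}, $R$ and $\rho$ therefore lift to $\Oc$-algebras in
$\Lc$-spectra.
\end{construction}

A morphism of $\Lc$-spectra is a {\em level equivalence} or {\em level fibration} if it induces
weak equivalences, respectively Serre fibrations, on $(-)^\tau$ for all tests $\tau$. Given a
test $\tau=(G,\alpha,V,\Wc)$, every $G$-equivariant linear isometric embedding
$\varphi:\Wc\to\Wc'$ into a representation of countably infinite dimension yields a test
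$\tau'=(G,\alpha,\varphi V,\Wc')$ and a {\em comparison map} $X^\tau\to X^{\tau'}$.

\begin{defn}
A morphism $f:X\to Y$ of $\Lc$-spectra is a {\em global fibration} if it is a level fibration
and for every comparison map the square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{ X^\tau\ar[r]\ar[d] & X^{\tau'}\ar[d]\\ Y^\tau\ar[r] & Y^{\tau'} }}
\end{equation}
is homotopy cartesian. We call $X$ {\em injective} if all of its comparison maps are weak
equivalences.
\end{defn}

For $\Lc$-spaces and trivial $\Gamma$, tests amount to compact Lie subgroups of $\Lc$, and the
embeddings $\varphi$ amount to the correspondences of \cite{S}. So these are the global
fibrations and injective objects of that paper.

\begin{prop}\label{prop:R}
\begin{enumerate}[\em (i)]
\item If $\Wc$ is a non-zero faithful representation of a compact Lie group $G$, of finite or
countably infinite dimension, then $F\Wc$ is a complete $G$-universe.
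\item For every $\Lc$-spectrum $X$, the $\Lc$-spectrum $RX$ is injective and $\rho_X:X\to RX$
is a global equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
(i) There is a non-zero finite-dimensional faithful subrepresentation $V$ of $\Wc$
\cite[Prop.\,A.8]{S}. Its complexification is faithful and self-dual. So every irreducible
$G$-representation occurs in $V^{\otimes k}$ for some $k\geq0$, by \cite[III.4]{BtD}. The
trivial representation also occurs in $V\otimes V$, so we can take $k\geq1$. The factor
$\mR^\infty$ makes all multiplicities infinite.

(ii) By (i), the embeddings $F\varphi:F\Wc\to F\Wc'$ that induce the comparison maps of $RX$
are embeddings between complete universes. So is $\Wc\to F\Wc$ when $\Wc$ is complete. Now
apply Proposition \ref{prop:basics}~(i).
\end{proof}

We will construct model structures twice in the same way, so we isolate the formal part. Let
$\Dc$ be a bicomplete category that is enriched, tensored and cotensored over spaces. Suppose
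given a set of {\em test objects} $C$. Let $I$ be the set of morphisms
$C\sm(\partial D^k\to D^k)_+$. Suppose also given a set of {\em comparison morphisms}
$\kappa:C'\to C$ between finite $I$-cell complexes. Using the functors $\map(C,-)$ and the maps
$\map(\kappa,-)$, define level equivalences, level fibrations, global fibrations and injective
objects as above.

Let $J$ consist of the morphisms $C\sm(D^k\times\{0\}\to D^k\times[0,1])_+$ for test objects
$C$, together with the pushout products of $\partial D^k\to D^k$ with the mapping cylinder
inclusions of the comparison morphisms. The right lifting property for $I$ characterizes the
level fibrations that are level equivalences. That for $J$ characterizes the global fibrations,
by \cite[Prop.\,1.2.16]{GHT}.

\begin{prop}\label{prop:criterion}
Let $T$ be a continuous monad on $\Dc$ that preserves filtered colimits and reflexive
coequalizers. Let $\Ec$ be a class of morphisms of $\Dc$ that contains the level equivalences,
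is closed under retracts, and satisfies 2-out-of-6. Assume the following.
\begin{enumerate}[\em (a)]
\item For every test object $C$, the functor $\map(C,-)$ takes h-cofibrations to closed
embeddings and preserves their transfinite composites. Every cobase change, in $T$-algebras, of
a morphism in $T(I)$ is an h-cofibration in $\Dc$.
\item Every global fibration in $\Ec$ is a level equivalence.
\item There is a natural morphism of $T$-algebras $\rho_A:A\to RA$ in $\Ec$ with injective
target.
\end{enumerate}
Then $T$-algebras have a topological model structure whose weak equivalences and fibrations are
the morphisms that lie in $\Ec$, respectively are global fibrations, in $\Dc$. It is
cofibrantly generated by $T(I)$ and $T(J)$, and every cofibration is an h-cofibration in $\Dc$.
\end{prop}
\begin{proof}
The category of $T$-algebras is bicomplete, tensored and cotensored \cite[VII.2]{EKMM}. Its
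limits, cotensors and filtered colimits are formed in $\Dc$. We verify the hypotheses of the
recognition theorem \cite[Thm.\,2.1.19]{Hovey}.

By (a), relative $T(I)$-cell complexes are h-cofibrations in $\Dc$, and the sources of $T(I)$
and $T(J)$ are small with respect to sequences of h-cofibrations. By the small object and
retract arguments, all $T(I)$-cofibrations are h-cofibrations. A level fibration that is a
level equivalence is a global fibration and lies in $\Ec$, and (b) is the converse. In
particular, $T(J)$-cofibrations are $T(I)$-cofibrations, which also settles smallness for
$T(J)$.

It remains to show that a morphism $j:A\to B$ with the left lifting property for global
fibrations lies in $\Ec$. Since $RA$ is injective, there is a morphism $g:B\to RA$ with
$gj=\rho_A$. The evaluation $(RB)^{[0,1]}\to RB\times RB$ is a level fibration between
injective objects, hence a global fibration. The morphisms $Rj\circ g$ and $\rho_B$ agree on
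$A$, so a second lift provides a homotopy between them relative to $A$. Thus $gj$ and
$Rj\circ g$ lie in $\Ec$, and 2-out-of-6 shows that $j$ does.

Finally, the model structure is topological. Indeed, the pushout product of a morphism in $I$
or $J$ with $\partial D^k\to D^k$ is isomorphic to a morphism in the same set. The pushout
product of a morphism in $I$ with $D^k\times\{0\}\to D^k\times[0,1]$ is isomorphic to one
in~$J$.
\end{proof}

\begin{theorem}[Global model structure for algebras in $\Lc$-spectra]\label{thm:L model}
The global equivalences and global fibrations are part of a cofibrantly generated, right
proper, topological model structure on the category of $\Oc$-algebras in $\Lc$-spectra. The
fibrant objects are the injective algebras. Every cofibration is an h-cofibration of
$\Lc$-spectra.
\end{theorem}
\begin{proof}
The functor $(-)^\tau$ is represented by $C_\tau=\Gamma_+\sm_GC(V,\Wc)$. We apply Proposition
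\ref{prop:criterion} to these test objects, one for each isomorphism class of tests, and to the
morphisms $C_{\tau'}\to C_\tau$ that represent the comparison maps.

An h-cofibration of spectra is a spacewise closed embedding \cite[I.8.1]{LMS}. Loop functors
and fixed points commute with transfinite composites of closed embeddings. So such composites
are formed spacewise, and they are preserved by $(-)^\tau$. Together with Propositions
\ref{prop:algebras} and \ref{prop:cells}, this gives (a).

For (b) we embed $\Wc$ into the complete universe $\Wc'=F\Wc$. The square \eqref{eq:square} is
homotopy cartesian and its right vertical map is a weak equivalence, so the left one is too.
Condition (c) is Proposition \ref{prop:R}~(ii). Right properness holds because each $(-)^\tau$
preserves pullbacks and takes global fibrations to Serre fibrations.
\end{proof}

\begin{rk}
We can also apply Proposition \ref{prop:criterion} to the complete tests alone, with no
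comparison morphisms and with $R=\Id$. This gives a Quillen equivalent model structure with the
same weak equivalences in which {\em every} algebra is fibrant. It generalizes the universal
projective model structure of \cite{S}.
\end{rk}

\section{\texorpdfstring{$\Lc$}{L}-spectra and \texorpdfstring{$S$}{S}-modules}\label{sec:S}

In this section we pass to $S$-modules, that is, to the $\Lc$-spectra $X$ for which
$\lambda:S\sml X\to X$ is an isomorphism. We use the following formal properties from
\cite[II.1, II.2]{EKMM}; see \cite[Sec.\,4]{BCS} for the unstable case.

The $S$-modules are closed symmetric monoidal under $\sml$, and they are closed under colimits
in $\Lc$-spectra. The functor $S\sml-$ takes values in $S$-modules and inverts all morphisms
$\lambda$. It has a right adjoint $X\mapsto X^\sharp=F_\Lc(S,X)$. For every $\Lc$-spectrum $X$,
the adjoint $X\to X^\sharp$ of $\lambda$ becomes an isomorphism after applying $S\sml-$, and
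$(S\sml X)^\sharp\iso X^\sharp$. The counit $S\sml A^\sharp\to A$ is an isomorphism for every
$S$-module $A$.

The next result is a global version of \cite[I.8.5]{EKMM}, and its proof uses the same
2-out-of-6 idea. Compare \cite[Thm.\,1.21]{S} for $\Lc$-spaces.

\begin{prop}\label{prop:unit}
Let $X$ be an $\Lc$-spectrum.
\begin{enumerate}[\em (i)]
\item The morphisms $\lambda:S\sml X\to X$ and $X\to X^\sharp$ are global equivalences.
\item Let $\Uc$ be an orthogonal $\Gamma$-representation of countably infinite dimension. Then
the composite $C(0,\Uc)\sml X\to S\sml X\to X$ is a global equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
Let $E$ be $S$ or $C(0,\Uc)$. In the first case we take $\Uc=\mR^\infty$ with trivial action.
Let $e\in E(0,\Uc)$ be the canonical point and $\pi_X:E\sml X\to X$ the morphism in question.
For a complete test $(G,\alpha,V,\Wc)$ we consider the $G$-maps
\[ (E\sml X)(V,\Wc)\xra{\pi_X}X(V,\Wc)\xra{\sigma_X}(E\sml X)(V,\Uc\oplus\Wc)
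\xra{\pi_X}X(V,\Uc\oplus\Wc)\ , \]
where $\sigma_X(x)=e\sm x$ and $G$ acts on $\Uc$ through $\alpha$. We have
$\pi_X\sigma_X=i_*$ for the inclusion $i:\Wc\to\Uc\oplus\Wc$. This is a $G$-homotopy
equivalence by Proposition \ref{prop:basics}~(i).

By naturality, $\sigma_X\pi_X=(E\sml\pi_X)\circ\sigma_{E\sml X}$. The two morphisms
\[ E\sml\pi_X\ ,\ \pi_{E\sml X}\ :\ E\sml E\sml X\ \longrightarrow\ E\sml X \]
send $e\sm e\sm x$ to $(i_1)_*e\sm x$ and $(i_2)_*e\sm x$, where $i_1,i_2:\Uc\to\Uc\oplus\Uc$
are the two inclusions. They are determined by these values, because $C(0,\Uc)$ is
representable and $S$ is a quotient of it. If $E=S$, then $(i_1)_*e=(i_2)_*e$, so the two
morphisms agree. If $E=C(0,\Uc)$, the path $t\mapsto\cos(t)i_1+\sin(t)i_2$ for
$0\leq t\leq\pi/2$ induces a homotopy between them.

Hence $\sigma_X\pi_X$ is $G$-homotopic to $\pi_{E\sml X}\circ\sigma_{E\sml X}=i_*$, which is
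again a $G$-homotopy equivalence. By 2-out-of-6, $\pi_X$ is a $G$-homotopy equivalence. This
proves (ii) and the claim about $\lambda$. The claim about $X\to X^\sharp$ follows because
$S\sml-$ takes this morphism to an isomorphism.
\end{proof}

\begin{construction}\label{con:Phi}
We define a functor $\Phi$ from strict $\bP$-spaces to $S$-modules by $\Phi(K,X)=S\sml X$. It
inverts the upper horizontal morphism in \eqref{eq:product}, so it is strong symmetric
monoidal. Its right adjoint is $HA=(A_0,A^\sharp)$, where $A_0$ is the $\Gamma$-space of
non-equivariant morphisms $S\to A$. Hence $(\Phi,H)$ lifts to $\Oc$-algebras. The counit is an
isomorphism, and the unit is a global equivalence by Proposition \ref{prop:unit}.

Composing with the adjunction of Proposition \ref{prop:algebras} gives an adjunction
$(S\sml-,(-)^\sharp)$ between $\Oc$-algebras in $\Lc$-spectra and in $S$-modules. Its unit and
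counit have the same two properties.
\end{construction}

\begin{theorem}[Global model structure for algebras in $S$-modules]\label{thm:S model}
The category of $\Oc$-algebras in $S$-modules has a cofibrantly generated, right proper,
topological model structure whose weak equivalences are the global equivalences. Its fibrations
are the morphisms $f$ such that $f^\sharp$ is a global fibration. The pair
$(S\sml-,(-)^\sharp)$ is a Quillen equivalence with $\Oc$-algebras in $\Lc$-spectra.
\end{theorem}
\begin{proof}
We apply the recognition theorem to the sets $S\sml T(I)$ and $S\sml T(J)$. By Proposition
\ref{prop:unit}, both adjoints preserve and detect global equivalences. So by Theorem
\ref{thm:L model}, these sets detect the acyclic fibrations and the fibrations.

Let $u:K\to L$ be in $I$ or $J$. Let $A\to B$ be the cobase change of $S\sml Tu$ along a
morphism $S\sml TK\to A$. The functor $S\sml-$ preserves pushouts of algebras, and the counit
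is invertible. So $A\to B$ is isomorphic to the result of applying $S\sml-$ to the morphism
\[ A^\sharp\ \longrightarrow\ A^\sharp\amalg_{TK}TL \]
of algebras in $\Lc$-spectra. By Theorem \ref{thm:L model}, the latter is an h-cofibration, and
it is a global equivalence if $u\in J$. The functor $S\sml-$ preserves both properties. The
functors $(-)^\tau$ commute with transfinite composites of h-cofibrations. So all relative cell
complexes are h-cofibrations, and those built from $S\sml T(J)$ are global equivalences.

The space $A^\sharp(V,\Wc)$ consists of the points of $A(V,\mR^\infty\oplus\Wc)$ that are fixed
by the action of $\Lc$ on the first summand. So $(-)^\sharp$ preserves spacewise closed
embeddings and their transfinite composites. This gives the required smallness, and the model
structure exists. It is right proper and topological because $(-)^\sharp$ preserves limits and
cotensors.

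The adjunction is a Quillen pair by construction. It is a Quillen equivalence because both
functors preserve all global equivalences, and the unit and counit are global equivalences.
\end{proof}

Taking the trivial operad gives a global model structure on $S$-modules. For $\ast$-modules and
trivial $\Gamma$ it is the one constructed by B\"ohme.

\begin{prop}\label{prop:monoidal}
Let $\Gamma$ be a compact Lie group. Then the global model structure on $S$-modules satisfies
the pushout product axiom, the unit axiom, and the monoid axiom of \cite{SS}.
\end{prop}
\begin{proof}
We start with the monoid axiom. Let $j:K\to L$ be in $J$, let $Z$ be an $\Lc$-spectrum, and let
$f:A\to B$ be the cobase change of $Z\sml j$ along $a:Z\sml K\to A$. We write
$b:Z\sml L\to B$ for the induced morphism. The monoidal structure of $R$ gives a natural
morphism $t:Z\sml RY\to R(Z\sml Y)$ with $t\circ(Z\sml\rho_Y)=\rho_{Z\sml Y}$.

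As in the proof of Proposition \ref{prop:criterion}, we choose $g:L\to RK$ with $gj=\rho_K$,
and a homotopy from $Rj\circ g$ to $\rho_L$ relative to $K$. The morphisms $\rho_A$ and
$Ra\circ t\circ(Z\sml g)$ glue to a morphism $h:B\to RA$ with $hf=\rho_A$. On $Z\sml L$, the
composite $Rf\circ h$ equals $Rb\circ t\circ(Z\sml(Rj\circ g))$. So the chosen homotopy induces
a homotopy from $Rf\circ h$ to $\rho_B$. By 2-out-of-6, $f$ is a global equivalence.

The morphism $f$ is also an h-cofibration, so transfinite composites of such morphisms are
global equivalences. For an $S$-module $Z$ we have $Z\sml(S\sml j)\iso Z\sml j$. This proves
the monoid axiom for the generating acyclic cofibrations, which suffices.

For tests $\tau=(G,\alpha,V,\Wc)$ and $\tau'=(G',\alpha',V',\Wc')$ we have
\[ C_\tau\sml C_{\tau'}\ \iso\ (\Gamma\times\Gamma)_+\sm_{G\times G'}C(V\oplus V',\Wc\oplus\Wc')\ . \]
The compact smooth $(\Gamma\times G\times G')$-manifold $\Gamma\times\Gamma$ is a finite
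equivariant CW-complex \cite{Illman}. Since $\Gamma$ acts freely, the isotropy groups are
graphs of homomorphisms $\beta:G''\to\Gamma$ defined on closed subgroups $G''$ of $G\times G'$.
So $C_\tau\sml C_{\tau'}$ is a finite cell complex on the tests
$(G'',\beta,V\oplus V',\Wc\oplus\Wc')$. Hence pushout products of cofibrations are
cofibrations. The acyclic case follows from the monoid axiom and 2-out-of-3.

Finally, let $\Uc$ be a complete $\Gamma$-universe. Then $C(0,\Uc)$ is the test object for
$(\Gamma,\Id,0,\Uc)$. By Proposition \ref{prop:unit}, $S\sml C(0,\Uc)\to S$ is a cofibrant
replacement, and it remains a global equivalence after smashing with any $S$-module. This is
the unit axiom.
\end{proof}

\section{\texorpdfstring{$\Lc$}{L}-spectra and orthogonal spectra}\label{sec:orthogonal}

We now compare with orthogonal spectra. We first construct mutually inverse equivalences of
homotopy theories, and then deduce the Quillen equivalence.

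Let $\bO$ be the category of finite-dimensional inner product spaces in which $\bO(V,V')$ is
the Thom space over $\bL(V,V')$ with fibers $V'-\varphi(V)$. Orthogonal spectra are the
continuous based functors on $\bO$. We use three continuous functors:
\begin{align*}
p&:\bP\longrightarrow\bO\ , & p(V,\Wc)&=V\ ,\\
q&:\bO\longrightarrow\bP\ , & q(V)&=(V,FV)\ ,\\
q_1&:\bO\longrightarrow\bP\ , & q_1(V)&=(V,V\otimes\mR^\infty)\ .
\end{align*}
The functors $p$ and $q_1$ are strong symmetric monoidal, $q$ is lax symmetric monoidal, and
$pq=\Id$. The inclusion of the summand $k=1$ is a monoidal transformation $q_1\to q$. So the
restriction functors $p^*$, $q^*$ and $q_1^*$ are lax symmetric monoidal, and they take
$\Oc$-algebras to $\Oc$-algebras. The same is true for
\[ M\ =\ \spf\circ\,p^*\ . \]
Unstably, $M$ is evaluation at $\mR^\infty$. Stably, it corresponds to the functor $\mathbb M$
of \cite[Ch.\,I]{MM}.

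\begin{defn}
A morphism $f$ of orthogonal spectra is a {\em global equivalence} if $p^*f$ is one. An
orthogonal spectrum $A$ is {\em closed} if $p^*A$ is closed.
\end{defn}

This is the usual notion of global equivalence when $\Gamma$ is trivial, and the usual notion
of $\Gamma$-global equivalence \cite{Barrero,Stiefel} when $\Gamma$ is a compact Lie group.
Unstably, this is the telescope criterion; see \cite[Prop.\,1.1.7]{GHT} and
\cite[Sec.\,3]{Barrero}.

Stably, $(p^*A)\td{\tau}$ is naturally weakly equivalent to a loop space. Its homotopy groups
are the $G$-equivariant homotopy groups of the $V$-shift of $\alpha^*A$ in non-negative
degrees. Trivial representations $V$ therefore account for all the groups $\pi_k^G(\alpha^*A)$.
Conversely, shifts preserve the morphisms of orthogonal $G$-spectra that induce isomorphisms on
$\pi_*^H$ for all closed subgroups $H$; see \cite[Secs.\,3.1, 3.2]{GHT}.

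A {\em test} for orthogonal spectra is a triple $(G,\alpha,V)$, where $V$ is a non-zero
faithful finite-dimensional $G$-representation. Its value on $A$ is $A(V)^G$, for the diagonal
action. The {\em comparison maps} are the adjoint structure maps
\[ A(V)^G\ \longrightarrow\ (\Omega^WA(V\oplus W))^G \]
for finite-dimensional $G$-representations $W$. The source is represented by the test object
$\Gamma_+\sm_G\bO(V,-)$. The target is represented by a finite cell complex of test objects,
because $S^W$ is a finite $G$-CW-complex. So level equivalences, global fibrations and
injective orthogonal spectra are defined as in Section \ref{sec:model}. Level equivalences are
global equivalences, since almost all $W_n$ in the definition of the telescope are non-zero and
faithful.

Spectrification is only homotopically meaningful on closed objects. Proposition \ref{prop:bar}
removes this restriction. It provides a continuous lax symmetric monoidal endofunctor $B$ of
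orthogonal spectra and a monoidal transformation $B\to\Id$ with two properties: $BA$ is always
closed, and $(BA)(V)\to A(V)$ is always an $(O(V)\times\Gamma)$-homotopy equivalence.

\begin{prop}\label{prop:compare}
Let $X$ be a strict $\bP$-space and $A$ a closed orthogonal spectrum.
\begin{enumerate}[\em (i)]
\item The orthogonal spectrum $q^*X$ is injective.
\item The morphism $\theta_X:p^*q^*X\to RX$ given by the maps $X(V,FV)\to X(V,F\Wc)$ is a
global equivalence.
\item The canonical morphism $\eta_A:A=q^*p^*A\to q^*MA$ is a global equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Since $X$ is strict, a comparison map of $q^*X$ has the form
\[ X(V,FV)^G\ \longrightarrow\ X(V,F(V\oplus W))^G\ . \]
Both universes are complete by Proposition \ref{prop:R}~(i). So this map is a homotopy
equivalence by Proposition \ref{prop:basics}~(i).

(ii) Let $(G,\alpha,V,\Wc)$ be a complete test. For large $n$, the representation $W_n$ is
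non-zero and faithful. Then $X(W_n,FW_n)\to X(W_n,F\Wc)$ is a $G$-homotopy equivalence by the
same two propositions. So $\theta_X$ induces a weak equivalence of telescopes.

(iii) The following square commutes:
\[ \xymatrix@C=14mm{
p^*A\ar[r]^-{p^*\eta_A}\ar[d] & p^*q^*MA\ar[d]^{\theta_{MA}}\\
MA\ar[r]_-{\rho_{MA}} & RMA } \]
The left, lower and right morphisms are global equivalences by Proposition
\ref{prop:basics}~(ii), Proposition \ref{prop:R}~(ii) and part (ii). Hence so is $p^*\eta_A$.
\end{proof}

\begin{theorem}\label{thm:homotopy theories}
The functors $MB$ and $q^*$ between $\Oc$-algebras in orthogonal spectra and $\Oc$-algebras in
strict $\bP$-spaces preserve all global equivalences. There are natural global equivalences of
$\Oc$-algebras
\[ A\ \longleftarrow\ BA\ \longrightarrow\ q^*MBA
\qquad\text{and}\qquad
MBq^*X\ \longrightarrow\ RX\ \longleftarrow\ X\ . \]
\end{theorem}
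\begin{proof}
There are natural global equivalences $p^*A\leftarrow p^*BA\to MBA$, so $MB$ preserves global
equivalences. There are natural global equivalences $p^*q^*X\to RX\leftarrow X$, so $q^*$ does
too.

The transformations $B\to\Id$, $\eta$, $\theta$ and $\rho$ are monoidal, so they give morphisms
of $\Oc$-algebras. The first chain is provided by Proposition \ref{prop:compare}~(iii). For the
second, the composite
\[ p^*Bq^*X\ \longrightarrow\ p^*q^*X\ \xra{\ \theta_X\ }\ RX \]
is a global equivalence of algebras with strict target. So it factors uniquely through a
morphism of algebras $MBq^*X\to RX$. Since $Bq^*X$ is closed, this morphism is a global
equivalence by Proposition \ref{prop:basics}~(ii).
\end{proof}

To obtain a model structure on the orthogonal side, we need an injective replacement that
receives a morphism from $A$ itself. The following is Kro's construction \cite{Kro}, with
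tensor powers in place of multiples of $V$.

\begin{construction}
For $n\geq1$ we set $F_nV=\bigoplus_{k=1}^nV^{\otimes k}\otimes\mR^n$. These finite-dimensional
subspaces exhaust $FV$, and $F_1V=V$. We define
\[ (R_nA)(V)\ =\ \Omega^{F_nV-V}A(F_nV)\ . \]
Let $E$ be the complement of $F_nV\oplus F_nV'$ in $F_n(V\oplus V')$. The product of
$f\in(R_nA)(V)$ and $f'\in(R_nA')(V')$ is the composite
\begin{align*}
S^E\sm S^{F_nV-V}\sm S^{F_nV'-V'}\ &\xra{S^E\sm f\sm f'}\ S^E\sm A(F_nV)\sm A'(F_nV')\\
&\longrightarrow\ (A\sm A')(F_n(V\oplus V'))\ ,
\end{align*}
an element of $R_n(A\sm A')(V\oplus V')$. The unit is the adjunction unit
$S^V\to\Omega^{F_nV-V}S^{F_nV}$. Multiplication by the unit defines the structure maps of
$R_nA$. In this way $R_n$ is a continuous lax symmetric monoidal endofunctor of orthogonal
spectra. The adjoint structure maps of $A$ give monoidal transformations
$\Id=R_1\to R_2\to\cdots$.

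We let $\hat RA=\hocolim_nR_nA$ be the realization of the simplicial object
\[ [k]\ \longmapsto\ {\bigvee}_{n_0\leq\dots\leq n_k}\ R_{n_0}A\ . \]
We multiply the summands indexed by $(n_i)$ and $(m_i)$ into the summand indexed by
$(\max(n_i,m_i))$, using the transition maps and the product of $R_{\max(n_0,m_0)}$. The
maximum is associative and commutative, with unit $1$. So $\hat R$ is a continuous lax
symmetric monoidal functor, and the inclusion $A=R_1A\to\hat RA$ is monoidal. Hence both lift
to $\Oc$-algebras.
\end{construction}

\begin{prop}\label{prop:orthogonal model}
The global equivalences and global fibrations are part of a cofibrantly generated topological
model structure on the category of $\Oc$-algebras in orthogonal spectra.
\end{prop}
\begin{proof}
We check the hypotheses of Proposition \ref{prop:criterion}. Colimits of orthogonal spectra are
formed levelwise, and h-cofibrations are levelwise closed embeddings. So (a) follows from
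Proposition \ref{prop:cells}.

For (b), let $f:A\to A'$ be a global fibration and a global equivalence, and let $(G,\alpha,V)$
be a test. We embed $V$ into a complete universe $\Wc$ and put $\tau=(G,\alpha,V,\Wc)$. Over
every point of $A'(V)^G$, the homotopy fiber of $f(V)^G$ maps by a weak equivalence to that of
$(\Omega^{W_n-V}f(W_n))^G$, for all $n$. It is therefore weakly equivalent to a homotopy fiber
of $(p^*f)\td{\tau}$, which is weakly contractible. So $f(V)^G$ is a weak equivalence.

For (c) we use $\hat R$. The homotopy colimits over $\{1,\dots,n\}$ filter $\hat RA$ by
h-cofibrations, and they deformation retract onto $R_nA$. So $(\hat RA)(V)^G$ is naturally
weakly equivalent to $\tel_n(R_nA)(V)^G$. This has two consequences. First, $\hat RBA\to\hat RA$
is a level equivalence. Second, since $BA$ is closed, the canonical morphism
\[ \hat RBA\ \longrightarrow\ \colim_nR_nBA\ =\ q^*MBA \]
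is a level equivalence. Its composite with $BA\to\hat RBA$ is $\eta_{BA}$. By Proposition
\ref{prop:compare}, $\hat RBA$ is injective and $BA\to\hat RBA$ is a global equivalence. Hence
$\hat RA$ is injective and $A\to\hat RA$ is a global equivalence.
\end{proof}

For trivial $\Gamma$ and the trivial operad, the generating cofibrations and weak equivalences
are those of the positive global model structure \cite[Props.\,1.2.23, 4.3.33]{GHT}. For the
commutative operad we therefore recover the global model structures on ultra-commutative
monoids and ultra-commutative ring spectra \cite[Thms.\,2.1.15, 5.4.3]{GHT}.

We let $\mN$ be the composite of left Kan extension along $q_1$, spectrification, and the
functor $\Phi$ of Construction \ref{con:Phi}. It is a strong symmetric monoidal functor from
orthogonal spectra to $S$-modules. Its right adjoint is $\mN^\sharp=q_1^*H$, so that
\[ (\mN^\sharp A)(V)\ =\ A^\sharp(V,V\otimes\mR^\infty)\qquad\text{for }V\ne0\ . \]
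This is the adjunction of Mandell and May \cite[Ch.\,I]{MM}, and unstably that of Lind
\cite[Sec.\,8]{Lind}. Being monoidal, it lifts to $\Oc$-algebras.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a topological group and $\Oc$ an operad of $\Gamma$-spaces. Then
$(\mN,\mN^\sharp)$ is a Quillen equivalence between $\Oc$-algebras in orthogonal spectra and
$\Oc$-algebras in $S$-modules. Hence $\Oc$-algebras in orthogonal spectra, in $S$-modules and
in $\Lc$-spectra are Quillen equivalent for their global model structures. The same holds for
$\Oc$-algebras in orthogonal spaces, $\ast$-modules and $\Lc$-spaces.
\end{theorem}
\begin{proof}
The value of a test $(G,\alpha,V)$ on $\mN^\sharp A$ is the value of the test
$(G,\alpha,V,V\otimes\mR^\infty)$ on $A^\sharp$. The comparison maps of $\mN^\sharp A$ are the
maps
\[ A^\sharp(V,V\otimes\mR^\infty)^G\ \longrightarrow\
A^\sharp(V,(V\oplus W)\otimes\mR^\infty)^G\ , \]
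and these are comparison maps of $A^\sharp$. So $\mN^\sharp$ preserves fibrations and acyclic
fibrations.

If $A$ is fibrant, then $A^\sharp$ is injective. The natural morphism of $\Oc$-algebras
\[ \mN^\sharp A=q_1^*HA\ \longrightarrow\ q^*HA \]
is then a level equivalence, since on each test it is a comparison map of $A^\sharp$. So the
right derived functor of $\mN^\sharp$ is induced by $q^*H$. The functor $H$ induces an
equivalence of homotopy categories of algebras by Construction \ref{con:Phi}, and $q^*$ does so
by Theorem \ref{thm:homotopy theories}. Hence $(\mN,\mN^\sharp)$ is a Quillen equivalence. The
remaining claim is Theorem \ref{thm:S model}.
\end{proof}

Specializing to the trivial group, and to the trivial, associative and commutative operads,
gives the following.

\begin{cor}
With their global model structures:
\begin{enumerate}[\em (i)]
\item $\Lc$-spectra and $S$-modules are Quillen equivalent to orthogonal spectra;
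\item $A_\infty$ ring spectra and $S$-algebras are Quillen equivalent to orthogonal ring spectra;
\item $E_\infty$ ring spectra and commutative $S$-algebras are Quillen equivalent to
ultra-commutative ring spectra;
\item commutative $\boxtimes_\Lc$-monoids in $\Lc$-spaces, and in $\ast$-modules, are Quillen
equivalent to ultra-commutative monoids.
\end{enumerate}
\end{cor}

\begin{rk}
For the trivial operad one can bypass $S$-modules. Let $X_0$ be the $\Gamma$-space of
non-equivariant morphisms from $S$ to an $\Lc$-spectrum $X$. Then $X\mapsto q_1^*(X_0,X)$ is a
right adjoint from $\Lc$-spectra to orthogonal spectra. The proof of Theorem \ref{thm:main},
with $X$ in place of $A^\sharp$, shows that it is a right Quillen equivalence. In the unstable
case with trivial $\Gamma$, this is the functor $\map^\Lc(Q,-)$, and the statement is
\cite[Thm.\,3.9]{S}.
\end{rk}

\begin{appendix}
\section{Cell attachments and closed embeddings}\label{app}

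This appendix supplies the two point-set facts used above.

\begin{prop}\label{prop:cells}
Let $C$ be an orthogonal spectrum or a strict $\bP$-space, and let
$i=C\sm(\partial D^k\to D^k)_+$. Every cobase change $A\to A'$, in $\Oc$-algebras, of the free
algebra morphism on $i$ is an h-cofibration of underlying objects.
\end{prop}
\begin{proof}
Both categories are cocomplete and closed symmetric monoidal. So the standard filtration of
such a pushout applies; see \cite[Sec.\,12]{ElMa} or \cite[Prop.\,7.32]{Harper}. It exhibits
$A\to A'$ as the composite of a sequence whose $n$-th term is a cobase change of
$\Oc_A(n)\sm_{\Sigma_n}i^{\Box n}$. Here $\Oc_A$ is the enveloping operad of $A$, and
$i^{\Box n}$ is the $n$-fold pushout product.

In our case, $i^{\Box n}$ is the smash product of $C^{\sm n}$ with the boundary inclusion of
$(D^k)^n$. Radial projection retracts $(D^k)^n\times[0,1]$ onto
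$(D^k)^n\times\{0\}\cup\partial((D^k)^n)\times[0,1]$, and it is $\Sigma_n$-equivariant. It
induces a retraction which shows that $\Oc_A(n)\sm_{\Sigma_n}i^{\Box n}$ is an h-cofibration.
The class of h-cofibrations is closed under cobase change and sequential composition.
\end{proof}

The functor $(K,X)\mapsto X$ preserves colimits and tensors with spaces, hence h-cofibrations.
By Proposition \ref{prop:algebras}, the result thus also applies to $\Oc$-algebras in
$\Lc$-spectra.

The next construction plays the role of the cylinder construction of \cite[I.6]{LMS}.

\begin{prop}\label{prop:bar}
There are a continuous lax symmetric monoidal endofunctor $B$ of orthogonal spectra and a
monoidal transformation $B\to\Id$ such that, for every orthogonal spectrum $A$:
\begin{enumerate}[\em (i)]
\item each map $(BA)(V)\to A(V)$ is an $(O(V)\times\Gamma)$-homotopy equivalence;
\item $BA$ is closed.
\end{enumerate}
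\end{prop}
\begin{proof}
An {\em orthogonal sequence} is a continuous functor on finite-dimensional inner product spaces
and isometric isomorphisms. We write $\otimes$ for their Day convolution. Orthogonal spectra
are the modules over the commutative monoid $\mS$ with $\mS(V)=S^V$. The free module on a
sequence $Z$ is
\[ (\mS\otimes Z)(V)\ =\ {\bigvee}_{n\geq0}\ \bO(\mR^n,V)\sm_{O(n)}Z(\mR^n)\ . \]
We let $BA$ be the realization of the bar resolution $[k]\mapsto\mS\otimes\mS^{\otimes k}\otimes A$.

The free-forgetful adjunction is symmetric monoidal, and realization commutes with smash
products. So $B$ is lax symmetric monoidal and the augmentation $BA\to A$ is monoidal. The
extra degeneracy makes the augmentation a homotopy equivalence of orthogonal sequences,
naturally in $A$. This proves (i).

For (ii) we call a morphism $A\to A'$ {\em tight} if for all $V$ and $W$ the map
\[ (S^W\sm A'(V))\cup_{S^W\sm A(V)}A(W\oplus V)\ \longrightarrow\ A'(W\oplus V) \]
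is an h-cofibration of based spaces. The functors $A\mapsto S^W\sm A(V)$ and
$A\mapsto A(W\oplus V)$ preserve colimits. So tight morphisms are closed under cobase change
and sequential composition.

The map $S^W\sm\bO(\mR^n,V)\to\bO(\mR^n,W\oplus V)$ is the inclusion of Thom spaces obtained by
restricting a vector bundle from $\bL(\mR^n,W\oplus V)$ to $\bL(\mR^n,V)$. The group $O(n)$
acts freely on these Stiefel manifolds, and the quotient is a CW-pair of Grassmannians. So the
map is a relative $O(n)$-CW-complex, and so is its pushout product with
$\partial\Delta^k\to\Delta^k$. Applying $-\sm_{O(n)}Z(\mR^n)$ yields an h-cofibration. Hence
$(\mS\otimes Z)\sm(\partial\Delta^k\to\Delta^k)_+$ is tight for every sequence $Z$.

As a sequence, $\mS$ is the wedge of the unit for $\otimes$ and the part $\bar\mS$ in positive
dimensions. The degeneracies of the bar resolution insert the unit. So the $k$-skeleton of $BA$
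is obtained from the $(k-1)$-skeleton by a cobase change of
\[ (\mS\otimes\bar\mS^{\otimes k}\otimes A)\sm(\partial\Delta^k\to\Delta^k)_+\ . \]
Therefore $\emptyset\to BA$ is tight. This means that all structure maps
$S^W\sm(BA)(V)\to(BA)(W\oplus V)$ are h-cofibrations, and hence closed embeddings.

Restricting along the h-cofibration $S^0\to S^W$ shows that the composite
\[ (BA)(V)\ \longrightarrow\ \Omega^W(BA)(W\oplus V)\ \xra{\ \mathrm{ev}_0\ }\ (BA)(W\oplus V) \]
is a closed embedding. If a composite of maps of compactly generated weak Hausdorff spaces is a
closed embedding, then so is the first map. So $BA$ is closed.
\end{proof}
\end{appendix}

\end{document}
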